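\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{restateA}{Theorem~\ref{th:common}}
\newtheorem*{restateB}{Theorem~\ref{th:dense}}
\newtheorem*{restateC}{Corollary~\ref{cor:pairs}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}

\title{The M\"obius Graph Is Common}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{common} if, among red/blue edge colourings of a large complete graph, the uniformly random one has asymptotically the fewest monochromatic copies of it. The \emph{M\"obius graph} $K_{5,5}\setminus C_{10}$ is well known as the smallest open case of Sidorenko's inequality, and even the weaker question of whether it is common has been open. We prove that it is common and that only quasirandom colourings are optimal. This follows from a stronger result: the M\"obius graph satisfies Sidorenko's inequality in every host graph of edge density at least $10/21$.
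\end{abstract}

\section{Introduction}

The \emph{Ramsey multiplicity problem} for a graph $H$ asks how few monochromatic copies of $H$ a red/blue colouring of the edges of a large complete graph can have. Goodman~\cite{Goodman} showed that, for the triangle, one cannot do asymptotically better than tossing a fair coin for each edge. Erd\H{o}s~\cite{Erdos} predicted the same for all cliques, and Burr and Rosta~\cite{BurrRosta} for all graphs. Thomason~\cite{Thomason} refuted both predictions, and the random colouring is now known to be beaten for every graph containing $K_4$~\cite{JST}. For bipartite graphs the Burr--Rosta conjecture is still undecided (see, e.g.,~\cite{Chen}). This paper settles its best known test case.

We begin with some definitions. A \emph{kernel} is a symmetric bounded measurable function $W:[0,1]^2\to\mathbb{R}$, and a \emph{graphon} is a kernel with values in $[0,1]$. For a graph $H$ with $e(H)$ edges, write
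\[t(H,W):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}dx_v.\]
We call $t(K_2,W)$ the \emph{density} of $W$. The graph $H$ is \emph{common} if $t(H,W)+t(H,1-W)\geq 2^{1-e(H)}$ for every graphon $W$. It is \emph{Sidorenko} if
\begin{equation}\label{eq:Sid}
t(H,W)\geq t(K_2,W)^{e(H)}
\end{equation}
for every graphon $W$. By convexity, Sidorenko graphs are common.

Sidorenko~\cite{Sidorenko} conjectured that \eqref{eq:Sid} holds for all bipartite graphs, which would have made them all common. A counterexample on $35$ vertices was recently announced by OpenAI~\cite{OpenAI}, so commonness of bipartite graphs now calls for arguments of its own. Such arguments have been scarce: Behague, Morrison and Noel~\cite{BMN} observed in 2022 that every bipartite graph then known to be common was also known to be Sidorenko.

The \emph{M\"obius graph} $M$ has vertices $a_i,b_i$ for $i\in\mathbb{Z}_5$, with $a_i$ adjacent to $b_{i-1}$, $b_i$ and $b_{i+1}$. It has $15$ edges and is obtained from $K_{5,5}$ by deleting a Hamilton cycle. It has long been singled out as the smallest bipartite graph for which \eqref{eq:Sid} is unresolved~\cite{CFS,ConlonLee}, and two of the standard methods provably do not apply to it. Lee and Sch\"ulke~\cite{LeeSchulke} showed that $M$ is not weakly norming, and Blekherman, Raymond, Singh and Thomas~\cite{BRST} showed that \eqref{eq:Sid} for $M$ has no sum of squares certificate. Our first result answers the Ramsey multiplicity question for $M$ completely.

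\begin{thm}\label{th:common}
The M\"obius graph is common. Moreover, $t(M,W)+t(M,1-W)=2^{-14}$ only if $W=1/2$ almost everywhere.
\end{thm}

We deduce this from a strong form of \eqref{eq:Sid} for dense hosts. Recall that a graphon $W$ of density $p$ satisfies $t(C_4,W)\geq p^4$, with equality only if $W=p$ almost everywhere~\cite{CGW}.

\begin{thm}\label{th:dense}
Let $W$ be a kernel of density $p>0$ such that $0\leq W\leq \frac{21}{10}p$. Then
\[t(M,W)\geq p^{15}+\frac{p^{11}}{25}\left(t(C_4,W)-p^4\right).\]
In particular, this holds for every graphon of density $p\geq 10/21$.
\end{thm}

The closest earlier results that we know of are local. For a kernel $W$ of density $1$, theorems of Lov\'asz~\cite{Lovasz} give $t(M,W)\geq1$ if $\|W-1\|_\infty\leq 1/60$, or if $0\leq W\leq 2$ and $W-1$ has cut norm at most $2^{-122}$; see also Fox and Wei~\cite{FoxWei}. Theorem~\ref{th:dense} covers all $W$ with $0\leq W\leq 2.1$, however far they are from being constant or regular. In a different direction, Conlon and Lee~\cite{ConlonLee} proved that the graph obtained from $M$ by duplicating the vertices on one side is Sidorenko. We stress that we do not prove that $M$ itself is Sidorenko. Graphons of density below $10/21$ are not covered in general.

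Theorem~\ref{th:dense} also has a consequence in the off-diagonal setting of~\cite{BMN}. For positive $p_1,p_2$ with $p_1+p_2=1$, a pair $(H_1,H_2)$ is called \emph{$(p_1,p_2)$-common} there if every graphon $W$ satisfies
\[\frac{t(H_1,W)}{e(H_1)p_1^{e(H_1)-1}}+\frac{t(H_2,1-W)}{e(H_2)p_2^{e(H_2)-1}}\geq\frac{p_1}{e(H_1)}+\frac{p_2}{e(H_2)}.\]

\begin{cor}\label{cor:pairs}
If $H$ is a Sidorenko graph with at least one edge, then $(M,H)$ is $(p_1,1-p_1)$-common for all $25/49\leq p_1<1$.
\end{cor}

Our starting point is the algebraic expansion that drives the arguments of~\cite{BMN} and, before that, of~\cite{JST,Lovasz}. One writes $W$ as a constant plus a perturbation and compares the terms that arise. For $M$ there are $2^{15}$ terms, and bounding them one at a time is too wasteful unless the perturbation is small. We instead expand a transfer operator $A$ satisfying $t(M,W)=\tr A^5$. This operator acts on functions on the edges of the host; a similar passage to an auxiliary graph on the edges was used by Kim, Lee and Lee~\cite{KLL} for Cartesian products. The expansion of $A$ has only a constant, a linear and a quadratic part. We bound the negative eigenvalues that these can produce and show that they are outweighed by the largest eigenvalue of $A$.

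In Section~\ref{sec:expansion}, we introduce $A$ and its expansion. Its negative eigenvalues are estimated in Section~\ref{sec:negative}, and Theorem~\ref{th:dense} is proved in Section~\ref{sec:dense}. We derive Theorem~\ref{th:common} and Corollary~\ref{cor:pairs} in Section~\ref{sec:common} and finish with some open problems in Section~\ref{sec:concl}.

\section{Algebraic Expansion and a Transfer Operator}
\label{sec:expansion}

It is convenient to work with matrices. Let $\Omega$ be a finite set with the uniform probability measure, and give the real spaces $L^2(\Omega)$ and $L^2(\Omega^2)$ the inner product $\langle f,g\rangle:=\E fg$. A function $V$ on $\Omega^2$ acts on $L^2(\Omega)$ by $(Vf)(x):=\E_yV(x,y)f(y)$. Products, powers and traces of such functions always refer to these operators. We identify a symmetric $V$ with the corresponding step kernel, so that $\tr V^4=t(C_4,V)$. We write $f\otimes g$ for the function $(x,y)\mapsto f(x)g(y)$, and we set $J:=1\otimes1$ and $P:=I-J$. Thus $P$ is the orthogonal projection onto the functions of mean zero.

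Throughout this section and the next, $W$ is a symmetric function on $\Omega^2$ with
\begin{equation}\label{eq:normal}
0\leq W\leq 2.1\qquad\text{and}\qquad \E W=1.
\end{equation}
Let $U:=W-J$ be the perturbation and let $\delta:=U1$ be its degree function. Then $|U|\leq1.1$ and $\E\delta=0$. We use the parameters
\[\alpha:=\langle\delta,\delta\rangle,\qquad \beta:=t(C_4,U),\qquad \kappa:=t(C_4,W),\qquad\gamma:=\kappa-1.\]
The first lemma says that $\gamma$ controls both $\alpha$ and $\beta$.

\begin{lem}\label{lem:C4}
We have $3\alpha\leq\gamma$. If $\gamma<1$, then $\beta+4(1-\gamma^{1/4})\alpha\leq\gamma$.
\end{lem}

\begin{proof}
Let $K:=PUP$. Expanding $\tr(J+U)^4$ and using $\E U=0$ gives
\begin{equation}\label{eq:C4}
\gamma=\beta+4\alpha+4\langle\delta,U\delta\rangle=\beta+4\alpha+4\langle\delta,K\delta\rangle.
\end{equation}
With respect to the decomposition of $L^2(\Omega)$ into constants and functions of mean zero,
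\[U=\begin{bmatrix}0&\delta^T\\ \delta&K\end{bmatrix}\qquad\text{and}\qquad U^2=\begin{bmatrix}\alpha&(K\delta)^T\\ K\delta&\delta\otimes\delta+K^2\end{bmatrix}.\]
Hence $\beta=\tr K^4+4\|K\delta\|^2+2\alpha^2$. Substituting this into \eqref{eq:C4} yields
\[\gamma=\tr K^4+2\alpha^2+3\alpha+\|\delta+2K\delta\|^2.\]
Therefore $3\alpha\leq\gamma$, and every eigenvalue of $K$ has absolute value at most $\gamma^{1/4}$. The latter implies $\langle\delta,K\delta\rangle\geq-\gamma^{1/4}\alpha$, and the second assertion follows from \eqref{eq:C4}.
\end{proof}

\begin{defn}
For a symmetric function $V$ on $\Omega^2$, let $B_V$ be the symmetric operator on $L^2(\Omega^2)$ defined by
\[(B_VS)(x,y):=\E_{x',y'}V(x,y')V(x',y)S(x',y').\]
Let $D$ be the operator on $L^2(\Omega^2)$ that multiplies pointwise by $\sqrt{W(x,y)}$. The \emph{transfer operator} of $W$ is $A:=DB_WD$. We denote its largest eigenvalue by $\lambda$.
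\end{defn}

If $W$ comes from a graph, then $A$ is a scaled adjacency matrix on the oriented edges, with two edges adjacent when they are opposite sides of a closed walk of length four.

\begin{lem}\label{lem:traces}
The transfer operator has the following properties.
\begin{enumerate}
\item[(a)] $\tr A^5=t(M,W)$.
\item[(b)] $\tr A^3\geq\kappa^{9/4}$ and $\tr A^2\leq4.41\kappa$.
\item[(c)] $\lambda\geq\kappa$, and every eigenvalue of $A$ is at least $-\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\geq2$, with indices taken modulo $m$,
\begin{equation}\label{eq:trace}
\tr A^m=\E\prod_{i=1}^mW(x_i,y_i)W(x_i,y_{i+1})W(x_{i+1},y_i).
\end{equation}
For $m=5$, this is (a). For $m=3$, it equals $t(K_{3,3},W)$. Applying Jensen's inequality once to each side of the bipartition gives
\[t(K_{3,3},W)\geq t(K_{3,2},W)^{3/2}\geq t(K_{2,2},W)^{9/4}.\]
For $m=2$, the product in \eqref{eq:trace} is that of a $4$-cycle with two of its edges doubled, so $\tr A^2\leq2.1^2\kappa$. This proves (b).

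The function $\xi:=D1$ has $\langle\xi,\xi\rangle=1$ and $\langle\xi,A\xi\rangle=\kappa$, so $\lambda\geq\kappa$. The last assertion is the Perron--Frobenius theorem, as $A$ has non-negative entries.
\end{proof}

We now expand $A$. Substituting $W=J+U$ into the two factors in the definition of $B_W$ shows that, for every $S\in L^2(\Omega^2)$,
\[\langle S,B_WS\rangle=(\E S)^2+2\langle S^T1,US1\rangle+\langle S,B_US\rangle.\]
Consequently,
\begin{equation}\label{eq:expansion}
A=Z+DB_UD,
\end{equation}
where $Z$ is the symmetric operator determined by
\begin{equation}\label{eq:Z}
\langle\xi,Z\xi\rangle=(\E S)^2+2\langle S^T1,US1\rangle,\qquad S:=D\xi.
\end{equation}

\section{Negative Eigenvalues}
\label{sec:negative}

Let $T$ be an operator on a finite-dimensional real inner product space whose eigenvalues are all real. For $1\leq q\leq\infty$, let $\nu_q(T)$ be the $\ell_q$-norm of the list of negative eigenvalues of $T$, counted with algebraic multiplicity; it is zero if there are none. If $T$ is symmetric, then $\nu_q(T)=\|T_-\|_q$, where $T=T_+-T_-$ is the decomposition into positive and negative parts and $\|\cdot\|_q$ is the Schatten norm. We write $T\succcurlyeq T'$ if $T-T'$ is positive semidefinite.

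The next lemma collects standard facts from matrix analysis; see, e.g.,~\cite{Bhatia} for background.

\begin{lem}\label{lem:nu}
Let $T$ and $T'$ be symmetric.
\begin{enumerate}
\item[(a)] If $T\succcurlyeq T'$, then $\nu_q(T)\leq\nu_q(T')$.
\item[(b)] $\nu_q(T+T')\leq\nu_q(T)+\nu_q(T')$.
\item[(c)] If $C$ is symmetric, then $\nu_q(CTC)\leq\|C\|_\infty^2\,\nu_q(T)$.
\item[(d)] If $L$ has only real eigenvalues, then $\nu_q(L)\leq\nu_q\big((L+L^*)/2\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the Courant--Fischer theorem. Parts (b) and (c) follow from (a), because $T+T'\succcurlyeq-(T_-+T'_-)$ and $CTC\succcurlyeq-CT_-C$.

For (d), let $H:=(L+L^*)/2$ and choose an orthonormal basis $(e_i)$ in which $L$ is triangular. The eigenvalues of $L$ are the numbers $\langle e_i,Le_i\rangle=\langle e_i,He_i\rangle\geq-\langle e_i,H_-e_i\rangle$. The $\ell_q$-norm of the diagonal of $H_-$ is at most $\|H_-\|_q$, and (d) follows.
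\end{proof}

We treat the two terms of \eqref{eq:expansion} separately, starting with the easier one. Let $\theta_1,\theta_2,\dots$ be the eigenvalues of $U$, so that $\sum_i\theta_i^4=\beta$.

\begin{lem}\label{lem:quadratic}
We have $\nu_\infty(DB_UD)\leq1.485\sqrt\beta$ and $\nu_5(DB_UD)\leq1.706\sqrt\beta$.
\end{lem}

\begin{proof}
Let $u_1,u_2,\dots$ be corresponding orthonormal eigenfunctions of $U$. The operator $B_U$ maps $u_i\otimes u_j$ to $\theta_i\theta_j\,u_j\otimes u_i$. Its eigenvalues are therefore $\theta_i^2$ for each $i$ and $\pm\theta_i\theta_j$ for each $i<j$. Since $\theta_i^2\theta_j^2\leq\beta/2$ for $i\neq j$, we get $\nu_\infty(B_U)\leq\sqrt{\beta/2}$ and
\[\nu_5(B_U)^5\leq\sqrt{\beta/2}\,\sum_{i<j}\theta_i^4\theta_j^4\leq2^{-3/2}\beta^{5/2}.\]
Now apply Lemma~\ref{lem:nu}(c) with $\|D\|_\infty^2\leq2.1$, and note that $2.1\cdot2^{-1/2}<1.485$ and $2.1\cdot2^{-3/10}<1.706$.
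\end{proof}

The same argument applied to $Z$ would be too lossy. If $W$ is regular, however, then the negative eigenvalues of $Z$ turn out to be of the form $-|\theta_i|(1-|\theta_i|)$, and so they are never below $-1/4$. The following lemma extends this to arbitrary $W$, with an error that depends only on the variance of the degrees.

\begin{lem}\label{lem:linear}
We have
\[\nu_\infty(Z)\leq\tfrac14+0.778\sqrt\alpha+\alpha\qquad\text{and}\qquad\nu_5(Z)\leq0.583\beta^{1/5}+0.778\sqrt\alpha+\alpha.\]
\end{lem}

\begin{proof}
The form \eqref{eq:Z} is unchanged when $\xi$ is replaced by $\xi^T$. Thus $Z=Z^+\oplus Z^-$, where $Z^+$ acts on the symmetric functions in $L^2(\Omega^2)$ and $Z^-$ acts on the antisymmetric ones. Define maps $\iota_+$ and $\iota_-$ from $L^2(\Omega)$ to these two subspaces by
\[(\iota_\pm h)(x,y):=\sqrt{W(x,y)/2}\,\big(h(x)\pm h(y)\big).\]
Suppose that $\xi^T=\pm\xi$ and let $S=D\xi$. Then $S^T1=\pm S1$ and $\iota_\pm^*\xi=\sqrt2\,S1$, and $\E S=0$ in the antisymmetric case. So \eqref{eq:Z} gives
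\[Z^+=\iota_+(U+J/2)\iota_+^*\qquad\text{and}\qquad Z^-=\iota_-(-U)\iota_-^*.\]
Let $\Delta$ be the operator on $L^2(\Omega)$ that multiplies pointwise by $\delta$. The degree function of $W$ is $1+\delta$, and hence
\[G_\pm:=\iota_\pm^*\iota_\pm=I+\Delta\pm(J+U).\]
Interchanging the two factors of a product of operators does not change its non-zero eigenvalues. Therefore $Z^+$ has the same non-zero eigenvalues as $(U+J/2)G_+$, and $Z^-$ has the same non-zero eigenvalues as $-UG_-$. In particular, both of these products have only real eigenvalues. Put $X:=(U\Delta+\Delta U)/2$.

Consider $Z^+$ first. Using $UJ=\delta\otimes1$ and $JU=J\Delta=1\otimes\delta$, we compute
\[(U+J/2)G_+=U+U^2+U\Delta+J+\delta\otimes1+1\otimes\delta.\]
The last three terms add up to $(1+\delta)\otimes(1+\delta)-\delta\otimes\delta$, and $(1+\delta)\otimes(1+\delta)\succcurlyeq0$. By parts (d) and (a) of Lemma~\ref{lem:nu},
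\begin{equation}\label{eq:plus}
\nu_q(Z^+)\leq\nu_q\big(U+U^2+X-\delta\otimes\delta\big).
\end{equation}

Next consider $Z^-$. As $G_-1=0$, we have $G_-=G_-P$. So $-UG_-$ has the same non-zero eigenvalues as
\[P(-UG_-)P=P\big(-U+U^2-U\Delta+\delta\otimes1\big)P=P\big(-U+U^2-U\Delta\big)P.\]
By parts (d) and (c) of Lemma~\ref{lem:nu},
\begin{equation}\label{eq:minus}
\nu_q(Z^-)\leq\nu_q\big(-U+U^2-X\big).
\end{equation}

We now take direct sums in \eqref{eq:plus} and \eqref{eq:minus} and apply Lemma~\ref{lem:nu}(b). With $Y:=(U+U^2)\oplus(-U+U^2)$, this gives
\[\nu_q(Z)\leq\nu_q(Y)+\nu_q\big(X\oplus(-X)\big)+\nu_q(-\delta\otimes\delta)=\nu_q(Y)+\|X\|_q+\alpha.\]
The operator $X$ is given by the function $U(x,y)(\delta(x)+\delta(y))/2$. Since $|U|\leq1.1$ and $\E\delta=0$, for $q\geq2$ we have
\[\|X\|_q\leq\|X\|_2\leq1.1\sqrt{\alpha/2}\leq0.778\sqrt\alpha.\]

Finally, the negative eigenvalues of $Y$ are the numbers $-|\theta_i|(1-|\theta_i|)$ for those $i$ with $0<|\theta_i|<1$. Hence $\nu_\infty(Y)\leq1/4$ and
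\[\nu_5(Y)^5\leq\beta\max_{0\leq s\leq1}s(1-s)^5=\frac{5^5}{6^6}\,\beta\leq0.583^5\beta.\qedhere\]
\end{proof}

Combining the last two lemmas with Lemma~\ref{lem:C4} gives bounds in terms of $\gamma$ alone.

\begin{cor}\label{cor:negative}
If $\gamma\leq0.06$, then $\nu_5(A)\leq1.37\gamma^{1/5}$. If $\gamma\leq0.31$, then $\nu_\infty(A)\leq\frac14+1.85\sqrt\gamma$.
\end{cor}

\begin{proof}
Suppose that $\gamma\leq0.06$. Lemma~\ref{lem:C4} gives $\sqrt\alpha\leq0.142$ and $\beta+2.02\alpha\leq\gamma$. In particular, $0.778\sqrt\alpha+\alpha\leq0.92\sqrt\alpha$. By \eqref{eq:expansion}, Lemmas~\ref{lem:nu}(b), \ref{lem:quadratic} and~\ref{lem:linear}, and the Cauchy--Schwarz inequality,
\begin{align*}
\nu_5(A)&\leq0.583\beta^{1/5}+1.706\sqrt\beta+0.92\sqrt\alpha\\
&\leq0.583\gamma^{1/5}+\left(1.706^2+\frac{0.92^2}{2.02}\right)^{1/2}\sqrt\gamma\;\leq\;0.583\gamma^{1/5}+1.83\sqrt\gamma.
\end{align*}
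As $\gamma^{3/10}\leq0.43$, this is at most $1.37\gamma^{1/5}$.

Now suppose that $\gamma\leq0.31$. Lemma~\ref{lem:C4} gives $\sqrt\alpha\leq0.322$ and $\beta+1.012\alpha\leq\gamma$. So $0.778\sqrt\alpha+\alpha\leq1.1\sqrt\alpha$ and, in the same way,
\[\nu_\infty(A)-\tfrac14\leq1.485\sqrt\beta+1.1\sqrt\alpha\leq\left(1.485^2+\frac{1.1^2}{1.012}\right)^{1/2}\sqrt\gamma\leq1.85\sqrt\gamma.\qedhere\]
\end{proof}

\section{Dense Hosts}
\label{sec:dense}

When $\gamma$ is small, the bound on $\nu_5(A)$ is all that we need. For larger $\gamma$, we compare the fifth moment of the spectrum of $A$ with its second and third moments. For $c>0$, let
\[\Phi_c(y):=y^2(y+c)(y-c/2)^2=y^5-\tfrac34c^2y^3+\tfrac14c^3y^2.\]

\begin{lem}\label{lem:moments}
Let $W$ satisfy \eqref{eq:normal}. If every eigenvalue of $A$ is at least $-c$, then
\[t(M,W)\geq\Phi_c(\lambda)+\tfrac34c^2\kappa^{9/4}-1.1025c^3\kappa.\]
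\end{lem}

\begin{proof}
The polynomial $\Phi_c$ is non-negative on $[-c,\infty)$, so $\tr\Phi_c(A)\geq\Phi_c(\lambda)$. Now apply parts (a) and (b) of Lemma~\ref{lem:traces}.
\end{proof}

We are ready to prove Theorem~\ref{th:dense}, whose statement we recall.

\begin{restateB}
Let $W$ be a kernel of density $p>0$ such that $0\leq W\leq \frac{21}{10}p$. Then
\[t(M,W)\geq p^{15}+\frac{p^{11}}{25}\left(t(C_4,W)-p^4\right).\]
In particular, this holds for every graphon of density $p\geq 10/21$.
\end{restateB}

\begin{proof}
After dividing $W$ by $p$, we may assume that $p=1$. Averaging $W$ over the cells of the $2^n\times2^n$ grid preserves the density and the bounds on $W$. These averages converge to $W$ in $L^1$, and so their homomorphism densities converge to those of $W$. We may therefore assume that $W$ is as in \eqref{eq:normal}, and our task is to show that
\[t(M,W)\geq1+\gamma/25.\]

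\medskip\noindent\textbf{Case 1: $\gamma\leq0.06$.} By Lemma~\ref{lem:traces} and Corollary~\ref{cor:negative},
\[t(M,W)\geq\lambda^5-\nu_5(A)^5\geq(1+\gamma)^5-4.83\gamma\geq1+0.17\gamma.\]

\medskip\noindent\textbf{Case 2: $0.06\leq\gamma\leq0.31$.} Write $s:=\sqrt\gamma$, so that $0.244\leq s\leq0.56$, and let $c:=\frac14+1.85s$. By Corollary~\ref{cor:negative}, we may apply Lemma~\ref{lem:moments} with this $c$. The polynomial $\Phi_c$ is increasing on $[c/2,\infty)$ and $\lambda\geq\kappa\geq c/2$. Thus $\Phi_c(\lambda)\geq\Phi_c(\kappa)$, and
\begin{equation}\label{eq:middle}
t(M,W)\geq\kappa^5-\tfrac14c^3\big(4.41\kappa-\kappa^2\big)-\tfrac34c^2\big(\kappa^3-\kappa^{9/4}\big).
\end{equation}
Taylor's theorem gives $\kappa^{9/4}\geq1+\frac94\gamma+\frac{45}{32}\gamma^2$. Using this and $\gamma\leq0.31$, we obtain
\[\tfrac14\big(4.41\kappa-\kappa^2\big)\leq0.8525+0.6025s^2\quad\text{and}\quad\tfrac34\big(\kappa^3-\kappa^{9/4}\big)\leq0.5625s^2+1.43s^4.\]
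Multiplying out and rounding each coefficient up, the two terms subtracted in \eqref{eq:middle} have sum at most
\[0.0134+0.296s+2.233s^2+6.128s^3+3.562s^4+5.138s^5+4.895s^6.\]
On the other hand, $\kappa^5\geq1+5s^2+10s^4+10s^6$. Since $6.438-5.138s+5.105s^2\geq5.14$ for all real $s$, it follows that
\[t(M,W)-1\geq\gamma\big(g(s)-h(s)\big),\]
where
\[g(s):=2.767-6.128s+5.14s^2\qquad\text{and}\qquad h(s):=\frac{0.296}{s}+\frac{0.0134}{s^2}.\]
Both $g$ and $h$ are decreasing on $[0.244,0.56]$. So, on any subinterval $[a,b]$, we have $g-h\geq g(b)-h(a)$. The following table shows that $g-h\geq0.04$ throughout, as required.
\[\begin{array}{c|cccc}
[a,b]&[0.244,0.26]&[0.26,0.30]&[0.30,0.38]&[0.38,0.56]\\\hline
g(b)\geq&1.52&1.39&1.18&0.94\\
h(a)\leq&1.44&1.34&1.14&0.88
\end{array}\]

\medskip\noindent\textbf{Case 3: $\gamma\geq0.31$.} By Lemma~\ref{lem:traces}(c), we may apply Lemma~\ref{lem:moments} with $c=\lambda$. As $\Phi_\lambda(\lambda)=\lambda^5/2$, this gives
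\[t(M,W)\geq\lambda^2\left(\tfrac12\lambda^3-1.1025\kappa\lambda+\tfrac34\kappa^{9/4}\right).\]
The expression in parentheses is increasing in $\lambda$ for $\lambda\geq\kappa$. Since $\kappa\geq1.31$, its value at $\lambda=\kappa$ is
\[\kappa^2\left(\tfrac12\kappa-1.1025+\tfrac34\kappa^{1/4}\right)\geq0.354\kappa^2.\]
Hence $t(M,W)\geq0.354\kappa^4$. At $\kappa=1.31$, this exceeds $1.04$, whereas $1+(\kappa-1)/25<1.02$. The function $0.354\kappa^4$ grows faster than $1+(\kappa-1)/25$ for $\kappa\geq1.31$, and the proof is complete.
\end{proof}

\section{Commonness and Common Pairs}
\label{sec:common}

In a two-colouring, either both colours are dense enough for Theorem~\ref{th:dense} to apply, or one colour is so dense that it supplies enough copies of $M$ by itself.

\begin{restateA}
The M\"obius graph is common. Moreover, $t(M,W)+t(M,1-W)=2^{-14}$ only if $W=1/2$ almost everywhere.
\end{restateA}

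\begin{proof}
Let $W$ be a graphon of density $p$. By symmetry, we may assume that $p\geq1/2$. The first four terms of the binomial expansion give
\[\left(\frac{22}{21}\right)^{15}>1+\frac{15}{21}+\frac{105}{21^2}+\frac{455}{21^3}>2.\]
So, if $p\geq11/21$, then Theorem~\ref{th:dense} yields $t(M,W)\geq(11/21)^{15}>2^{-14}$.

Otherwise, both $W$ and $1-W$ have density at least $10/21$. By Theorem~\ref{th:dense} and convexity,
\[t(M,W)+t(M,1-W)\geq p^{15}+(1-p)^{15}\geq2^{-14}.\]
Equality in the second step forces $p=1/2$. Equality in the first forces $t(C_4,W)=p^4$, and hence $W=p$ almost everywhere.
\end{proof}

For the corollary, we adapt the tangent line argument that was used for pairs of Sidorenko graphs in~\cite{BMN}. The point is that the tangent line is negative on the range of densities that Theorem~\ref{th:dense} does not cover.

\begin{restateC}
If $H$ is a Sidorenko graph with at least one edge, then $(M,H)$ is $(p_1,1-p_1)$-common for all $25/49\leq p_1<1$.
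\end{restateC}

\begin{proof}
Let $p_2:=1-p_1$ and let $W$ be a graphon of density $p$. We claim that
\begin{equation}\label{eq:tangent}
\frac{t(M,W)}{15p_1^{14}}\geq\frac{p_1}{15}+(p-p_1).
\end{equation}
If $p\geq10/21$, then this follows from Theorem~\ref{th:dense} and the convexity of $p\mapsto p^{15}$. If $p<10/21$, then the right side is negative, because $\frac{14}{15}p_1\geq\frac{14}{15}\cdot\frac{25}{49}=\frac{10}{21}$. Since $H$ is Sidorenko, convexity also gives
\[\frac{t(H,1-W)}{e(H)p_2^{e(H)-1}}\geq\frac{p_2}{e(H)}-(p-p_1).\]
Adding this to \eqref{eq:tangent} finishes the proof.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We end with three problems that our results leave open. The first is the original question about $M$. Any graphon violating \eqref{eq:Sid} for $M$ must now have density less than $10/21$, but our estimates deteriorate as the ratio between $\|W\|_\infty$ and the density of $W$ grows.

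\begin{prob}
Decide whether $t(M,W)\geq t(K_2,W)^{15}$ for all graphons $W$ of density less than $10/21$.
\end{prob}

For odd $m\geq3$, the right side of \eqref{eq:trace} is the homomorphism density of the bipartite M\"obius ladder on $2m$ vertices. In Case~1 of the proof of Theorem~\ref{th:dense}, we showed that $\lambda^5\geq1+\nu_5(A)^5$. For every odd $m\geq5$, this implies that $\tr A^m\geq\lambda^m-\nu_5(A)^m\geq1$. The other two cases of the proof are specific to $m=5$.

\begin{ques}
Is every bipartite M\"obius ladder common?
\end{ques}

Finally, the bipartite case of the Burr--Rosta conjecture remains. The argument of Section~\ref{sec:common} shows that it would be enough to prove \eqref{eq:Sid} for graphons of density slightly below $1/2$ and above, so the failure of Sidorenko's conjecture does not by itself decide the matter.

\begin{ques}
Is every bipartite graph common?
\end{ques}

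\end{document}
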